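\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\even}{even}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OEn}{\mathrm{OE}_n}
\newcommand{\chUE}{\mathrm{chUE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\eqd}{\overset{\rm d}{=}}

\title{Decimated Singular Values With and Without Evenness Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bornemann and Forrester showed that the even-location singular values of an
orthogonal ensemble form a chiral unitary ensemble if the weight is of Gauss,
symmetric Jacobi or Cauchy type. We determine all weights with this property, for
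every order $n\geq4$. The weight is not assumed to be even, smooth, or supported on
an interval. The list contains $|x|^\gamma e^{-x^2/2}$ for odd $n$, the Jacobi
weights whose exponents differ by one, and further asymmetric families with up to
three linear factors. In each case the chiral weight is $\phi(x^2)w(x)w(-x)$, where
$\phi$ is a polynomial of degree at most three.
\end{abstract}
\maketitle

\section{Introduction}

The orthogonal ensemble $\OEn(w)$ on $\R$ and the chiral unitary ensemble
$\chUE_m(w_2)$ on $(0,\infty)$ have densities proportional to
\[
\prod_{k=1}^n w(x_k)\cdot|\Delta(x_1,\dots,x_n)|\qquad\text{and}\qquad
\prod_{k=1}^m w_2(x_k)\cdot\Delta(x_1^2,\dots,x_m^2)^2,
\]
where $\Delta$ is the Vandermonde determinant. A \emph{weight} is any measurable
$w\geq0$ with $0<\int(1+|x|)^{n-1}w\,dx<\infty$, which is what $\OEn(w)$ needs in
order to exist. We write $\even|\OEn(w)|$ for the 2nd largest, 4th largest, etc.\ of
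the singular values $|x_k|$, and put
\[
n=2m+\mu\qquad(\mu=0,1).
\]
Bornemann and Forrester \cite[Thm.~1]{BF} proved that
$\even|\OEn(w)|\eqd\chUE_m(x^{2\mu}w_2)$ for the pairs
\begin{equation}\label{BFpairs}
(w,w_2)=(e^{-x^2/2},e^{-x^2}),\quad\big((1-x^2)^a,(1-x^2)^{2a+1}\big),\quad
\big((1+x^2)^{-\frac{n+a+1}2},(1+x^2)^{-n-a}\big),
\end{equation}
with $a>-1$. They showed that their method reaches no other weight, and left open
whether the relation does. In this paper we find all weights for which it holds.

Let $J=(u_-,u_+)$ with $0\leq u_-<u_+\leq\infty$. Put $\lambda_-(u)=u-u_-$ and
$\lambda_+(u)=u_+-u$, with $\lambda_+=1$ if $u_+=\infty$. For $\kappa$ and $\lambda$
as in Table~\ref{tab1}, let
\[
\phi=\lambda_+\lambda_-^{\mu}\lambda,\qquad
\theta=\kappa/\phi\ \text{ on $J$},\qquad\theta=0\ \text{ elsewhere}.
\]
We call $\theta$ \emph{classical of index $q$}. In the Jacobi case $\lambda$ is any
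polynomial of degree at most one that is positive on $J$ and whose zero lies outside
$[u_-,u_+]$. The zero of a constant is $\infty$.

\begin{table}[ht]
\caption{classical functions of index $q$; $a,b>0$}\label{tab1}
\begin{tabular}{lcc}
case&$\lambda$&$\kappa$\\\hline
Jacobi$\phantom{\Big|}$&see text&$\lambda_+^a\lambda_-^{\mu b}\lambda^{-q-a-\mu b}$\\
Laguerre$\phantom{\Big|}$&$\lambda_+$&$\lambda_-^{\mu b}\lambda_+^{-q-\mu b}e^{-a\lambda_-/\lambda_+}$\\
reversed Laguerre ($\mu=1$ only)$\phantom{\Big|}$&$\lambda_-$&$\lambda_+^{b}\lambda_-^{-q-b}e^{-a\lambda_+/\lambda_-}$\\\hline
\end{tabular}
\end{table}

A point $c\in\R\cup\{\infty\}$ is \emph{outer} if $c^2\geq u_+$ and \emph{inner} if
$c^2\leq u_-$. We set
\[
f_c(x)=1-x/c\quad(c\text{ outer}),\qquad f_c(x)=1-c/x\quad(c\text{ inner}).
\]
Below, $c_+$ is any outer point and $c_-$ any inner point. The points
$r_\pm,r\in\R\cup\{\infty\}$ are square roots, of either sign, of $u_\pm$ and of the
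zero of $\lambda$. Entries involving $r$ are absent if that zero is negative.

\begin{thm}\label{main}
Let $n\geq4$ and let $w$ be a weight. Then $\even|\OEn(w)|$ is a chiral unitary
ensemble if and only if, up to a constant factor and a null set,
\[
w(x)=|x|^\mu\,\theta(x^2)\,h(x),
\]
where $\theta$ is classical of index $m-1$ and $h$ is one of the functions
\begin{align*}
\mu=0:&\qquad f_{c_+},\qquad 1/f_{c_-},\qquad f_{r_+}/f_r;\\
\mu=1:&\qquad f_{c_+}f_{c_-},\qquad f_{r_+}/f_r\ \ (r\text{ outer}),\qquad
f_{r_-}/f_r\ \ (r\text{ inner}),\qquad f_{r_+}f_{r_-}/f_r.
\end{align*}
In this case there holds
\begin{equation}\label{identity}
\even|\OEn(w)|\eqd\chUE_m\big(\phi(x^2)\,w(x)\,w(-x)\big).
\end{equation}
\end{thm}

For $n\leq3$ at most one singular value is retained, so there is nothing to classify.
The even weights in the list are those with $h=1$ (take $c_+=\infty$, $c_-=0$). The
pairs \eqref{BFpairs} have $h=1$, $u_-=0$ and $b=1/2$. They are singled out as follows.

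\begin{cor}\label{cor}
Let $w$ be even and positive near $0$. Then $\even|\OEn(w)|$ is a chiral unitary
ensemble for both an even and an odd order $n\geq4$ if and only if, up to scaling,
$w$ is a Gauss, symmetric Jacobi or Cauchy weight.
\end{cor}

The paper is arranged as follows. Section~\ref{known} recalls earlier work.
Section~\ref{density} writes the density of the even singular values as a
determinant, for an arbitrary weight. Section~\ref{classical} treats the classical
functions and proves that the listed weights satisfy \eqref{identity}. The converse
is proved in Section~\ref{converse}, apart from one configuration for $n=4,5$ that is
excluded in Section~\ref{small}. Section~\ref{examples} gives examples, the proof of
Corollary~\ref{cor}, and the consequence for gap probabilities.

\section{Inter-relations Known from Previous Studies}\label{known}

The Gauss case of \eqref{BFpairs} is due to Bornemann and La Croix \cite{BL}. For even
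$n$, the gap probability identities implied by \eqref{BFpairs} were found earlier by
Forrester \cite{Fo06}. The review \cite{Fo24} records the relation for the same three
families. The proofs in \cite{BL,BF} rest on the fact that, for an even weight, the
density of the singular values factors into an odd-location and an even-location
part. For the circular orthogonal ensemble this factorization is already in
\cite{KSR}. It is not available for a general weight.

The closest classification results are those of Forrester and Rains
\cite[Thms.~4.3, 4.4]{FR}. Among differentiable weights on an interval, they found
those for which $\even(\OEn\cup\mathrm{OE}_{n+1})$ or $\even(\OEn\cup\OEn)$ is a
unitary ensemble. Their solutions are the classical weights and their linear
fractional images, from which Table~\ref{tab1} is taken. For even $w$ our problem
leads to the same integral as theirs, in the variable $x^2$, and
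Section~\ref{single} follows their idea. Lemma~\ref{triangular} is a two-row analogue
of \cite[Thm.~2.1]{FR}. Most of the work below concerns weights that are not even.

\section{Joint Density of the Even Singular Values}\label{density}

Let $\Pi_j$ be the space of real polynomials in $u$ of degree at most $j$, and $V$
the space of those in $x$ of degree less than $n$. For $u=s^2$, $s>0$, define linear
functionals on $V$ by
\[
\bb_u(P)=\frac{(wP)(s)+(-1)^n(wP)(-s)}{2s},\quad
\bc_u(P)=\frac{(wP)(s)-(-1)^n(wP)(-s)}{2s},\quad
\ba_u=\int_u^\infty\bc_v\,dv .
\]
Put $V_0=V$ if $\mu=0$. If $\mu=1$, let $V_0$ be the kernel of
$\ba_0:P\mapsto\int wP$. Thus $\dim V_0=2m$. Let $E$ be the set of $u$ with
$w(s)+w(-s)>0$, and let $u_\pm$ be its essential bounds, $J=(u_-,u_+)$. On $V_0$,
\begin{equation}\label{ends}
\ba_u\neq0\quad(u\in J),\qquad\ba_u\to0\quad\text{as $u\to u_+$ and, if $\mu=1$, as $u\to u_-$}.
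\end{equation}
For the first claim, test with $P=x$ if $\mu=0$, and with the element $x^2-\text{const}$
of $V_0$ if $\mu=1$.

\begin{lemma}\label{det}
The squares of the even singular values have density proportional to
\[
\cD(u_1,\dots,u_m)=\det(\ba_{u_1},\bb_{u_1},\dots,\ba_{u_m},\bb_{u_m})\big|_{V_0}.
\]
This determinant is nonzero if the $u_k$ are distinct density points of $E$ lying in $E$.
\end{lemma}

\begin{proof}
For $0<\sigma_1<\dots<\sigma_n$ and signs $\epsilon_k$, the sign of
$\Delta(\epsilon_1\sigma_1,\dots,\epsilon_n\sigma_n)$ is $\prod\epsilon_k^{k-1}$, as
noted in \cite{BL}. Summing over the signs row by row shows that the squared singular
values $t_1>u_1>t_2>u_2>\cdots$ have density proportional to
$\det(\bc_{t_1},\bb_{u_1},\bc_{t_2},\bb_{u_2},\dots)$. This is nonzero, and of fixed
sign, when all the points lie in $E$. Integrating out the $t_k$ replaces the rows
$\bc_{t_k}$ by $\ba_{u_1},\ba_{u_2}-\ba_{u_1},\dots$, the last one being
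$\ba_0-\ba_{u_m}$ if $\mu=1$. Row operations give $\cD$.
\end{proof}

We call $w$ \emph{factored} if, almost everywhere,
\[
w(x)=(\sgn x)^\mu x^{1-\epsilon}F(x)\,\vartheta(x^2),
\]
where $\epsilon\in\{0,1\}$, $\vartheta$ is real, and $F$ is a real polynomial with
$F(x)$ and $F(-x)$ coprime. In that case put $k=\deg F$, $N(x^2)=F(x)F(-x)$, and
\[
d'=\lfloor(k+1-\mu-\epsilon)/2\rfloor,\qquad d=k-d'.
\]
Since $w(s)w(-s)\geq0$, we have
\begin{equation}\label{sign}
(-1)^{\mu+1+\epsilon}N>0\quad\text{a.e.\ on }E,
\end{equation}
which also shows $d'\geq0$. For $P\in V$ define $C_P\in\Pi_{m-1+\mu+d'}$ and
$D_P\in\Pi_{m-1+d}$ by
\[
F(x)P(x)=x^\epsilon C_P(x^2)+x^{1-\epsilon}D_P(x^2).
\]
We regard $C(u)$ and $D(u)$ as functionals of $P$. They are nonzero on $V$ at every
point, and
\[
\bc_u=\vartheta(u)\,C(u),\qquad\bb_u=s^{1-2\epsilon}\vartheta(u)\,D(u).
\]
The matrix that takes the even and odd parts of $P$ to $(C_P,D_P)$ has determinant
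$\pm N$, so $C\wedge D$ is divisible by $N$. Further,
\begin{align}
C_P=0,\ D_P=NQ&\quad\text{for }P=x^{1-\epsilon}F(-x)Q(x^2),\ Q\in\Pi_{m-1-d'},\label{kerC}\\
D_P=0,\ C_P=NQ&\quad\text{for }P=x^{\epsilon}F(-x)Q(x^2),\ Q\in\Pi_{m-1+\mu-d}.\label{kerD}
\end{align}
The polynomials in \eqref{kerC} lie in $V_0$ and are annihilated by all $\ba_u$.

\section{Classical Functions and Sufficiency}\label{classical}

We treat elements of $\Pi_j$ as binary forms of degree $j$, so that they have $j$
zeros on the Riemann sphere. Under a linear fractional change of $u$, a quantity of
degree $j$ is multiplied by the $j$th power of the denominator, and $\kappa$ of index
$q$ has degree $-q$. Suppose that $\phi\,\partial_u+\psi$ maps $\Pi_q$ into $\Pi_{q+j}$,
with $q\geq1$. Testing on $u^q$ and $u^{q-1}$ gives $\phi\in\Pi_{j+2}$, and the change of
variable produces an operator of the same kind. Orders of vanishing and limits at
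$\infty$ are understood in this sense, so $\infty$ needs no separate treatment.

\begin{lemma}\label{pearson}
Let $q\geq1$.

\noindent{\rm(a)} Let $\theta=\kappa/\phi$ be classical of index $q$. Then
$\psi=\phi\kappa'/\kappa$ is a polynomial that does not vanish at the zeros of $\phi$.
For each $Q\in\Pi_{q+\mu}$, subject to $\int\theta Q=0$ if $\mu=1$, there is a unique
$R\in\Pi_q$ with $Q=\phi R'+\psi R$, and $\int_u^{u_+}\theta Q=-\kappa R$.

\noindent{\rm(b)} Let $\phi\neq0$ and $\psi$ be real polynomials such that
$\phi\,\partial_u+\psi$ maps $\Pi_q$ into $\Pi_{q+\mu}$. Suppose that the solutions of
$\phi\kappa'=\psi\kappa$ tend to zero, from within $J$, at $u_+$ and, if $\mu=1$, at
$u_-$. Then $\phi=\lambda_+\lambda_-^\mu\lambda$ and, locally and up to constants,
$\kappa$ is given by one of the formulas of Table~\ref{tab1}. If a nonzero solution is
continuous on $J$ and bounded near $u_-$, then $\kappa/\phi$ is a multiple of a
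classical function.
\end{lemma}

\begin{proof}
Change variables so that $J$ is bounded and $\deg\phi=2+\mu$. The mapping property
then says that $\psi/\phi=-q/u+O(u^{-2})$ at infinity.

In (a) this holds by inspection, and no exponent of $\kappa$ vanishes. We have
$(\kappa R)'=\theta(\phi R'+\psi R)$, and $\kappa R$ vanishes at $u_+$ and, if
$\mu=1$, at $u_-$. So the operator is injective, and counting dimensions gives its range.

In (b) the $1+\mu$ prescribed ends must be zeros of $\phi$, which leaves one real
linear factor $\lambda$. Integrating the partial fractions of $\psi/\phi$ gives the
three formulas, and the limits force $a,b>0$. In the Jacobi case $\kappa$ is unbounded
at the zero of $\lambda$, which gives the last claim.
\end{proof}

Theorem~\ref{main} will be proved in the following form.

\begin{thm}\label{second}
For $n\geq4$, $\even|\OEn(w)|$ is a chiral unitary ensemble if and only if $w$ is
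factored and, up to a constant factor, one of the following holds:
\begin{enumerate}
\item[(I)] $d'=0$, and $\vartheta$ is classical of index $m-1$;
\item[(II)] $d=0$, $d'=1$, and $\vartheta N$ is classical of index $m-1$;
\item[(III)] $d\geq1$, $d'=1$, $\vartheta$ is classical of index $m$, and $N$ divides $\phi$.
\end{enumerate}
In each case \eqref{identity} holds.
\end{thm}

Table~\ref{tab2} translates between the two forms. In case (I) we have
$k\leq\mu+\epsilon$, and in case (II) we have $k=1$, $\mu=\epsilon=0$. In case (III) we
have $2\leq k\leq2+\mu$, the zeros of $F$ are real, and \eqref{sign} shows that
$\lambda$ divides $N$. In each case \eqref{sign} leaves exactly the rows shown. The
function $\theta$ of Theorem~\ref{main} is $\vartheta$, $\vartheta N$ and
$\vartheta\lambda$, respectively. Conversely, each weight of Theorem~\ref{main} falls
into one of the rows once the factors $f_0=f_\infty=1$ are dropped and equal factors
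are cancelled.

\begin{table}[ht]
\caption{the weights of Theorem~\ref{main} in factored form}\label{tab2}
\begin{tabular}{cccccc}
$\mu$&$h$&$F$&$\epsilon$&$(d,d')$&case\\\hline
$0,1$&$1$&$1$&$1-\mu$&$(0,0)$&I\\
$0$&$f_{c_+}$&$x-c_+$&$1$&$(1,0)$&I\\
$0$&$1/f_{c_-}$&$x+c_-$&$0$&$(0,1)$&II\\
$0$&$f_{r_+}/f_r$&$(x-r_+)(x+r)$&$1$ ($r$ outer), $0$ ($r$ inner)&$(1,1)$&III\\
$1$&$f_{c_\pm}$&$x-c_\pm$&$0$ ($c_+$), $1$ ($c_-$)&$(1,0)$&I\\
$1$&$f_{c_+}f_{c_-}$&$(x-c_+)(x-c_-)$&$1$&$(2,0)$&I\\
$1$&$f_{r_\pm}/f_r$&$(x-r_\pm)(x+r)$&$0$&$(1,1)$&III\\
$1$&$f_{r_+}f_{r_-}/f_r$&$(x-r_+)(x-r_-)(x+r)$&$1$ ($r$ outer), $0$ ($r$ inner)&$(2,1)$&III\\\hline
\end{tabular}
\end{table}

\begin{proof}[Proof of sufficiency]
We show that
\begin{equation}\label{product}
\cD\propto\prod_{l=1}^m\big(u^{1/2-\epsilon}\phi\,\vartheta^2N\big)(u_l)\cdot\Delta(u_1,\dots,u_m)^2 .
\end{equation}
Passing from $u$ to $s$ then gives \eqref{identity}, because
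$w(s)w(-s)=\pm u^{1-\epsilon}\vartheta^2N$.

In case (I) the space \eqref{kerC} has dimension $m$, so $\cD$ is block triangular.
On that space $\bb_u=s^{1-2\epsilon}\vartheta NQ(u)$. On the quotient,
Lemma~\ref{pearson} gives $\ba_u=-\phi\vartheta R(u)$ with $R\in\Pi_{m-1}$. Each block
contributes a Vandermonde determinant, and \eqref{product} follows. Case (II) is the
same with the space \eqref{kerD}, on which $\ba_u=-\phi\vartheta NR(u)$.

In case (III), Lemma~\ref{pearson} gives $\ba_u=-\phi\vartheta R(u)$ on $V_0$, where
$R$ is a vector polynomial of degree $m$ with $C=\phi R'+\psi R$. Modulo $N$ we have
$C\equiv\psi R$ and $C\wedge D\equiv0$, and $\psi$ is invertible. Hence $N$ divides
$R\wedge D$. The polynomial $\det(R(u_1),D(u_1),\dots,R(u_m),D(u_m))$ is therefore
divisible by $\Delta^2\prod N(u_l)$. The latter has degree $2m-2+k=2m-1+d$ in each
variable, and the former has at most this degree. So the quotient is constant.
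\end{proof}

\section{Necessity}\label{converse}

From now on $m\geq2$ and $\cD=\prod g(u_l)\cdot\Delta^2$ almost everywhere. Let $E'$ be
the set of density points of $E$, lying in $E$, at which $g$ and $w(\pm\sqrt u)$ are
approximately continuous and $\ba'=-\bc$. It has full measure in $E$. The identity
holds at every point of $(E')^m$, and $g\neq0$ on $E'$ by Lemma~\ref{det}. We delete
finitely many points from $E'$ whenever this is convenient.

\subsection{The weight is factored}

\begin{lemma}\label{triangular}
There are a subspace $U\subset V_0$, a linear bijection $M:\Pi_{m-1}\to U$, and a
linear surjection $T:V_0\to\Pi_{m-1}$ with kernel $U$ such that, with $A=M1$ and $u\in E'$,
\begin{gather}
\ba_u(MR)=\ba_u(A)R(u),\qquad\bb_u(MR)=\bb_u(A)R(u),\label{first}\\
\bb_u(A)\ba_u(P)-\ba_u(A)\bb_u(P)=g_1(u)\,TP(u),\qquad g_1(u)\neq0.\label{secondrel}
\end{gather}
\end{lemma}

\begin{proof}
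Write $\hat P(u)=(\ba_u(P),\bb_u(P))^{\sf T}$. Fix distinct $u_1,\dots,u_m\in E'$, with
Lagrange polynomials $l_i$. The vectors $\hat P(u_i)$ are coordinates on $V_0$. Hence,
for $u\notin\{u_i\}$,
\[
\hat P(u)=\sum_il_i(u)K_i(u)\hat P(u_i)
\]
with $2\times2$ matrices $K_i$. Replacing $u_i$ by $u$ in $\cD$ gives
$\det K_i(u)=g(u)/g(u_i)$. So $X_{ij}=K_i^{-1}K_j$ has constant determinant. Replacing
$u_i,u_j$ by $u,v$ gives
\[
\det\big(\xi X_{ij}(v)-\xi'X_{ij}(u)\big)=(\xi-\xi')^2\det X_{ij},\qquad
\xi=l_i(u)l_j(v),\quad\xi'=l_i(v)l_j(u).
\]
Since $\xi\xi'\neq0$, this says that
\begin{equation}\label{trace}
\tr\big(X_{ij}(u)^{-1}X_{ij}(v)\big)=2 .
\end{equation}
Change the basis in each of the $m$ copies of $\R^2$ so that all $K_i$ equal the
identity at one further point of $E'$. Then every $X_{1j}(u)$ is unipotent. Two
nilpotent $2\times2$ matrices whose product has trace zero are proportional. So
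\eqref{trace} gives $X_{1j}(u)=1+t_j(u)Z_j$ with fixed nilpotent $Z_j$. For general
$i,j$, \eqref{trace} becomes
\[
(t_i(u)-t_i(v))(t_j(u)-t_j(v))\tr(Z_iZ_j)=0 .
\]
If $\tr(Z_iZ_j)\neq0$, one of $t_i,t_j$ is therefore constant, hence zero. Thus all
$X_{1j}(u)$ are upper unitriangular in one basis. In the corresponding coordinates
$(\xi_j,\eta_j)$ of $P$,
\[
\hat P(u)=K_1(u)\Big(\sum_jl_j(u)\big(\xi_j+t_j(u)\eta_j\big),\ \sum_jl_j(u)\eta_j\Big)^{\sf T}.
\]
Take $U=\{\eta=0\}$, $M^{-1}P=\sum\xi_jl_j$ and $TP=\sum\eta_jl_j$.
\end{proof}

Put $\alpha(u)=\ba_u(A)$, which is absolutely continuous on $[0,\infty)$, and
$B=Mu-x^2A$. Differentiating \eqref{first} at points of $E'$ gives
$\bc_u(MR)=\bc_u(A)R-\alpha R'$. Adding and subtracting the relation for $\bb_u$, we get
\[
w(x)\big(MR(x)-A(x)R(x^2)\big)=-(\sgn x)^\mu x\,\alpha(x^2)R'(x^2)\qquad(x^2\in E').
\]
It follows that
\begin{equation}\label{AB}
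w(x)B(x)=-(\sgn x)^\mu x\,\alpha(x^2)\quad(x^2\in E'),\qquad MR=A\,R(x^2)+B\,R'(x^2).
\end{equation}

Suppose $B=0$. Then $\deg A\leq1+\mu$, and $\alpha=0$ on $E'$. Hence $\bc_u(A)=0$ on
$E'$, so $(\sgn x)^\mu wA$ is even. Writing $A=x^{1-\epsilon}F(-x)G(x^2)$ with $F(x)$ and
$F(-x)$ coprime shows that $w$ is factored, with $k\leq\mu+\epsilon$, that is, $d'=0$.

If $B\neq0$, write $B=x^\epsilon F(-x)G(x^2)$ in the same way. Then $w$ is factored,
with $\vartheta=-\alpha/(GN)$ on $E'$.

\subsection{The case $dd'=0$}\label{single}

If $d'=0$, put $V_1=V_0/K$, where $K$ is the space \eqref{kerC}, and $\theta=\vartheta$.
If $d=0<d'$, then $k=1$ and $\mu=\epsilon=0$; let $V_1$ be the space \eqref{kerD} and
$\theta=\vartheta N$. In both cases $\dim V_1=m$ and $\bc_u(P)=\theta Q_P$ with
$Q_P\in\Pi_{m-1+\mu}$. Moreover $\ba_u\neq0$ on $V_1$ for $u\in J$. This is \eqref{ends}
in the first case. In the second case $\vartheta$ is a constant multiple of
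$(w(s)+w(-s))/u$, so $\theta$ has one sign by \eqref{sign}.

Since $\cD$ is block triangular, $\det(\ba_{u_1},\dots,\ba_{u_m})|_{V_1}$ is $\Delta$
times a product of one-point factors. By Cramer's rule,
$\ba_u(P)=\kappa(u)R_P(u)$ on $E'$, where $P\mapsto R_P$ is a bijection
$V_1\to\Pi_{m-1}$. Define $\kappa$ everywhere by taking $R_P=1$. The relation extends by
continuity to $\overline{E'}\cap J$, and $\kappa\neq0$ there. Now $\ba_u$ is constant on
a gap of $\overline{E'}$, whereas evaluations at two different points are not
proportional. So there are no gaps, and $\theta Q_P=-(\kappa R_P)'$ a.e.\ on $J$.

Taking $R_P=1$ and $R_P=u$ shows that $\kappa=\phi\theta$ and $\phi\kappa'=\psi\kappa$
with polynomials $\phi,\psi$. Then $Q_P=-(\phi R_P'+\psi R_P)$. By \eqref{ends} and
Lemma~\ref{pearson}(b), we are in case (I) or (II).

\subsection{The case $dd'\geq1$: a differential equation}

Now $B\neq0$. Put $\beta=D_A$, $\gamma=C_A$ and $L=GN\partial_u+\gamma$. By \eqref{AB},
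\[
C_{MR}=LR,\qquad D_{MR}=\beta R,\qquad\text{so that}\quad\beta\in\Pi_d,\quad G\in\Pi_{2+\mu-d}.
\]

We have $\beta\neq0$. Otherwise \eqref{secondrel} shows that the $D_P$, $P\in V_0$, have
a common factor of degree $d\geq1$. So $D(v)$ vanishes on $V_0$ for some $v$. Then
$\mu=1$ and $D(v)$ is a nonzero multiple of $\ba_0$. This is impossible, because $D(v)$
annihilates the nonnegative polynomial $(x^2-v)(x^2-\bar v)$, or $1$ if $v=\infty$.

Let $\cO=\{u\in J:\alpha(u)\neq0\}$. By \eqref{AB}, $\cO$ contains $E$ up to a null set.
Conversely, the function $\ba_u(Mu)-u\alpha(u)$ vanishes on $\overline{E'}$ and has
derivative $-\alpha$ off $E$, while $\alpha$ is constant on the gaps of $\overline{E'}$.
Hence $\alpha=0$ a.e.\ on $J\setminus E$, and $\cO=E$ up to a null set. On $\cO$ we have
\begin{equation}\label{alpha}
\frac{\alpha'}{\alpha}=\frac{\gamma}{GN}=\frac12\Big(\frac AB(x)+\frac AB(-x)\Big).
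\end{equation}
The ends of $\cO$ inside $J$ are poles of this function, so $\cO$ is a finite union of
intervals.

Let $p(u)$ be the functional $P\mapsto TP(u)$. At every point, $p,p',\dots,p^{(m-1)}$
are linearly independent. On $\cO$ put $z=\ba/\alpha$, regarded as a functional on
$V_0$. By \eqref{secondrel} and $\ba'=-\bc$,
\begin{equation}\label{z}
z=D/\beta+\delta p,\qquad Lz=C,
\end{equation}
with a scalar function $\delta\neq0$. The components of $L(\delta p)$ are rational, and
$L(u\delta)-uL\delta=GN\delta$. So $\delta$ and $z$ are rational, and \eqref{z} holds on
the whole sphere. Put $H=\beta\delta/N$, which has degree $-d'$.

Fix any point $u_0$, and let $i,j,e$ be the orders of $G,N,\beta$ at $u_0$. Near $u_0$
we can write
\[
C=\chi D+NS,\qquad\gamma=\chi\beta+N\rho,
\]
with holomorphic $\chi,S$ and $\rho=S_A$, where $\chi(u_0)\neq0$. If $j=0$, take
$\chi=1$. If $j\geq1$, let $x=\sqrt u$ be the branch through the point $x_0\neq0$ with
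$F(-x_0)=0$. Then take $\chi=x^{1-2\epsilon}$ and $S_P=(-x)^{-\epsilon}P(-x)/F(x)$, so
that $\rho/G=(A/B)(-x)$. Inserting this into \eqref{z} gives
\begin{equation}\label{local}
Gz'+\rho z=S-\chi Hp .
\end{equation}

Call $u_0$ \emph{resonant} if $z$ has a pole there, of order $\ell$ say, and
$\gamma/(GN)-\ell/(u-u_0)$ is holomorphic. From $Lz=C$ we see:
\begin{equation}\label{dichotomy}
\text{a pole of $z$ of order $\ell$ is resonant if $\ell\geq i+j$; \ if $\ell<i+j$, then $\ord\gamma\geq\ell$.}
\end{equation}
At a resonant point in the closure of $\cO$, the limit of $\ba=\alpha z$ from within
$\cO$ is nonzero. So $u_+$ is not resonant, and neither is $u_-$ if $\mu=1$. On the
other hand, \eqref{ends} shows that every end of $\cO$ inside $J$ is resonant.

\subsection{Counting zeros}

Positivity of the weight enters through the next lemma. Let $\tau$ be a real linear
form and $t\geq0$ an integer, with $\tau\mid G$ if $t>0$. For $R\in\Pi_{m-1+t}$, the
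function $P=\tau^tM(R/\tau^t)$, defined by \eqref{AB}, is a polynomial of degree at
most $n-1+2t$. Then $W(x^2)=P(x)P(-x)$ defines an element $W$ of $\Pi_{n-1+2t}$, and
\begin{equation}\label{W}
(-1)^\epsilon NW=u^\epsilon\big(\tau^tL(R/\tau^t)\big)^2-u^{1-\epsilon}\beta^2R^2 .
\end{equation}

\begin{lemma}\label{count}
Let $J_0\subset J$ be an open interval on which $\alpha/\tau^t$ is analytic and
nonzero. Suppose that $\alpha/\tau^t$ tends to zero at the upper end of $J_0$ and, if
$\mu=1$, at the lower end. Let $R$ be generic, with all its zeros in $J_0$. Then all
zeros of $W$ are simple and lie in $[0,\infty]$, and at most one lies on each side of
$J_0$. Beyond such a zero, $W$ has the sign $(-1)^{\mu+1}$ on the upper side and $+1$ on
the lower side.
\end{lemma}

\begin{proof}
Put $q=m-1+t$. By Rolle's theorem, $\alpha R/\tau^t$ has $q+\mu$ critical points
interlacing the zeros of $R$, the top one lying above them. For generic $R$, none of
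these $2q+\mu$ points is a zero of $GN\beta\tau$. By \eqref{sign} and \eqref{W},
$(-1)^\mu W$ is negative at the zeros of $R$ and positive at the critical points. Also
$W(0)\geq0$, and the coefficient of $u^{n-1+2t}$ in $(-1)^\mu W$ is at most $0$. So $W$
has a zero between any two consecutive points, one above them and one below them.
This accounts for all $2q+\mu+1=n-1+2t$ zeros.
\end{proof}

Take $t=0$ and let $J_0$ be the top interval of $\cO$. If $j,e\geq1$, then $LR$ and
$\beta R$ vanish at $u_0$ to order at least $\min(j,e)$. Hence so does $MR$ at $x_0$,
and so does $W$. Therefore
\begin{equation}\label{simple}
\min(j,e)\leq1;\qquad\text{if $j,e\geq1$, then $x_0$ is real and $A(x_0)=0$.}
\end{equation}

\begin{lemma}\label{nores}
No common zero of $G$ and $\beta$ is resonant.
\end{lemma}

\begin{proof}
Let $u_0$ be such a point, with $z$ having a pole of order $\ell$. It is real or
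$\infty$, since the degrees of $G$ and $\beta$ add up to at most $3$. Let $\tau$ be a
linear form vanishing at $u_0$. If two intervals of $\cO$ meet at $u_0$, then continuity
of $\ba$ shows that $\alpha/\tau^\ell$ is analytic across $u_0$, and we join them. If
$\mu=0$, let $J_0$ be the top interval. If $\mu=1$, let $J_0$ be an interval that does
not have $u_0$ as an end; one exists because $u_0\neq u_\pm$. Lemma~\ref{count} applies
with $t=\ell$.

By resonance, $\tau^\ell L(R/\tau^\ell)$ has order at least $i+j$ at $u_0$. If $j=0$,
then \eqref{W} shows that $W$ has a multiple zero, a contradiction.

Let $j\geq1$. Then $\gamma(u_0)=0$, so $P(x_0)=0$ and $W(u_0)=0$ for every $t$. For
$t=\ell$ the left side of \eqref{W} has order $j+1<2(i+j)$. Hence the second term on the
right dominates, and $j+1=2e$. So $N$ changes sign at $u_0$, and $u_0\notin J_0$ by
\eqref{sign}. Lemma~\ref{count} thus applies for all $t\geq\ell$.

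Fix $v$ close to $u_0$, on the side away from $J_0$. For $t=\ell$, the right side of
\eqref{W} is negative at $v$. Now let $t\to\infty$, keeping the zeros of $R$ in a compact
part of $J_0$. The logarithmic derivative of $R/\tau^t$ at $v$ tends to $\pm\infty$, so
the right side of \eqref{W} becomes positive. But by Lemma~\ref{count} the sign of
$W(v)$ does not depend on $t$.
\end{proof}

\subsection{Completion of the proof}

Call $u_0$ \emph{exceptional} if $m=2$, $(i,j,e)=(0,2,1)$, $H$ has a triple pole and $z$
has a double pole. Section~\ref{small} shows that there are no such points.

\begin{lemma}\label{GH}
The function $GH$ is holomorphic at every point that is not exceptional.
\end{lemma}

\begin{proof}
Suppose that $H$ has a pole of order $\eta>i$, so that $\ord\delta=j-e-\eta$. With
$\zeta=D/\beta$, equation \eqref{local} reads
\[
G\delta\,p'+(G\delta'+\rho\delta+\chi H)\,p=S-\rho\zeta-G\zeta' .
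\]
Since $p$ and $p'$ are independent, both coefficients on the left have order at least
$-e$ if $i\geq1$, and at least $-e-1$ if $i=0$.

Let $i\geq1$. The first coefficient gives $\eta\leq i+j$, so $j\geq1$. If $j>e$, then
$\chi H$ dominates the second coefficient, and $\eta\leq e\leq1$ by \eqref{simple}. This
contradicts $\eta>i$. If $j\leq e$, then $j=1$ by \eqref{simple}, and $\eta=i+1$. So $z$
has a pole of order $e+i\geq i+j$. It is resonant, contrary to Lemma~\ref{nores}.

Let $i=0$ and put $I=\exp\int\rho/G$. Then
\begin{equation}\label{residue}
(Iz)'=I\,(S-\chi Hp)/G .
\end{equation}
So $I\chi Hp/G$ has no residue, which forces $\eta>m\geq2$, and $z$ has a pole of order
$\eta-1$. The bound $\ord\delta\geq-e-1$ gives $j\geq\eta-1\geq2$. By \eqref{z} it also
gives $\eta-1\leq e+1$. Now \eqref{simple} yields $e=1$, $\eta=3$ and $m=2$. Finally, the
double pole of $z$ requires $\ord\delta=-2$, so $j=2$.
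\end{proof}

In the absence of exceptional points, $GH$ is a nonzero form of degree $2+\mu-k$. Hence
$k\leq2+\mu$ and $d'=1$. For $P$ as in \eqref{kerC} we have $z_P=0$, so $TP=-Q/H$ for
all $Q\in\Pi_{m-2}$. Thus $\tau=-1/H$ is a linear form, and it divides $G$. We obtain
\begin{equation}\label{final}
z=\frac{\tau D-Np}{\tau\beta},\qquad Gz'+\rho z=S+\frac{\chi p}\tau .
\end{equation}
By the second equation, $z$ has a pole at the zero $u_0$ of $\tau$.

This pole is simple. Indeed, if its order is $\ell\geq2$, then $e\geq1$. By
Lemma~\ref{nores} and \eqref{dichotomy}, $i+j\geq3$. Since $i+e\leq3$, we get $j\geq1$.
Then \eqref{final} gives $e\geq\ell\geq2$, so $i\leq1$ and $j\geq2$, contrary to
\eqref{simple}.

By \eqref{final}, any other pole of $z$ is a common zero of $\beta$ and $G$, so it is
not resonant. Hence $\cO$ has no end inside $J$ other than possibly $u_0$, and $E=J$ up
to a null set. Put
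\[
\kappa=\alpha/\tau,\qquad\phi=GN/\tau,\qquad L(R/\tau)=\phi R'+\psi R .
\]
The vector $\tau z$ is holomorphic and nonzero at $u_0$, and
$\phi(\tau z)'+\psi\,\tau z=C$. So $\psi$ has no pole, and $\phi\,\partial_u+\psi$ maps
$\Pi_m$ into $\Pi_{m+\mu}$. Also $\phi\kappa'=\psi\kappa$ and $\ba=\kappa\cdot\tau z$.
The vector $\tau z$ has no zero, because $z_{MR}=R$. Therefore $\kappa$ is continuous on
$J$, is bounded near $u_-$, and inherits the limits \eqref{ends}. By
Lemma~\ref{pearson}(b), $\vartheta=-\kappa/\phi$ is a multiple of a classical function of
index $m$. Since $N$ divides $\phi$, this is case (III). Theorems~\ref{main} and
\ref{second} are now proved for $n\geq6$, and they follow for $n=4,5$ from the next section.

\section{The Orders Four and Five}\label{small}

Let $m=2$ and suppose that $u_0$ is exceptional. By \eqref{simple} we may rescale $x$
so that $x_0=1$. Put $\tau=u-1$ and $F(-x)=(x-1)^2F_1(x)$. The point $u_0$ is resonant by
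\eqref{dichotomy}, so $\alpha$ has exponent $2$ there.

\subsection{The poles of $H$}

By \eqref{residue}, $z_P$ has a pole at $u_0$ whenever $TP\neq0$. Hence $z_P\neq0$ for
all $P\neq0$, and \eqref{kerC} gives $d'\geq2$. Since $d\leq2+\mu$, the possibilities are
\[
d'=3,\ (d,\epsilon)=(2+\mu,0);\qquad
d'=2,\ (d,\epsilon)\in\{(1+\mu,0),\,(2+\mu,0),\,(2+\mu,1)\}.
\]
Put $\phi=GN/\tau^2$, a form of degree $\mu+d'$. The exponents of $\alpha$ at its zeros
add up to $-3$. Among these zeros are the \emph{ends}, by which we now mean $u_+$ and,
if $\mu=1$, $u_-$.

We claim that $H$ has no pole other than $u_0$. If $d'=3$, then $G$ is constant, and by
Lemma~\ref{GH} another pole would be exceptional. Removing it would leave only the ends,
as simple zeros with positive exponents adding up to $-5$, which is absurd. If $d'=2$,
then Lemma~\ref{pearson}(b), with $q=3$, gives $\phi=\lambda_+\lambda_-^\mu\lambda$. No
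zero of $\phi$ is resonant, and $\gamma\neq0$ at a double zero. So $z$ has no other pole
by \eqref{dichotomy}, and neither has $H$ by \eqref{local}. In this case it also follows
that $E=J$ up to a null set.

Thus $H\tau^3$ is a form of degree $3-d'$. Since \eqref{residue} has no residue,
\begin{equation}\label{Theta}
\Theta=I\chi H\tau^3/G\quad\text{satisfies}\quad\Theta'(u_0)=\Theta''(u_0)=0 .
\end{equation}

\subsection{Moments}

Use the coordinate $y=(1-x)/(1+x)$, in which $x\mapsto-x$ becomes $y\mapsto1/y$. Write
\[
\Big(\frac AB+\frac1\tau\Big)du=\frac{M\tau}{B\tau}\,du=2(1-y^2)\,\omega(y)\,dy .
\]
The poles of $\omega$ lie at the zeros of $B$, regarded as a form of degree $5+\mu$. By
\eqref{alpha} the differential has residue $5$ at $y=0$, and it has residue $1$ at
$y=\infty$. Let $\nu(f)$ be the sum of the residues of $f\omega$ at the finite poles
$y\neq0$, and put $\nu_l=\nu(y^l)$. For large $y$ we have
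$\omega=5/(2y)+\sum\nu_ly^{-l-1}\sim1/(2y^3)$. Hence
\[
\nu_0=-\tfrac52,\qquad\nu_1=0,\qquad\nu_2=\tfrac12 .
\]
At the point $-x$ the differential equals $d\log(I\tau)$. With $t=(1-x)/(1+x)$ this gives
\begin{equation}\label{xI}
xI\propto(1-t^2)\exp\big(2\nu_3t+(\nu_4-\tfrac12)t^2+O(t^3)\big).
\end{equation}

\subsection{The case $d'=3$}

Here $\Theta\propto xI$, so \eqref{Theta} gives $\nu_3=0$ and $\nu_4=3/2$. The polynomial
$F_1$ has a zero $\xi_j$ over each end, and two more zeros. By \eqref{sign} these two are
real, one of them ($\xi_-$) inner and the other ($\xi_+$) outer. Put $y_\pm=y(\xi_\pm)$.
The functional $f\mapsto\nu\big((y-y_-)(y-y_+)f\big)$ consists of point masses at the
$y(\xi_j)$. Its moments of order $0,1,2$ are
\[
\tfrac12(1-5y_-y_+),\qquad-\tfrac12(y_-+y_+),\qquad\tfrac12(3+y_-y_+),
\]
and its masses are
\[
\lim_{x\to\xi_j}\frac{(x-\xi_j)(x-\xi_-)(x-\xi_+)}{(1+\xi_-)(1+\xi_+)}\,\frac AB(x).
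\]
Let $x\to\xi_j$ with $x^2\in J$. Since $\alpha\to0$, \eqref{alpha} shows that $A/B$ is
negative near $u_+$ and positive near $u_-$. The same is true of
$(x-\xi_j)(x-\xi_-)$. So all nonzero masses have the sign of
$-\xi_+(1+\xi_+)(1+\xi_-)$.

This sign is not negative, since the moments of order $0$ and $2$ cannot both be
nonpositive. Hence $-1<\xi_+<0$ or $\xi_-<-1$. In the first case all zeros of $F_1$ have
$y>0$, and in the second they all have $y<0$. Either way the first moment
$-\frac12(y_-+y_+)$ has the wrong sign, a contradiction.

\subsection{The case $d'=2$}

Regard $u^\epsilon G$ as a linear form with zero $u_*$, and put
$\sigma=(1+u_*)/(1-u_*)$. Then
$\Theta\propto xI\,(1+ct+t^2)/(1-2\sigma t+t^2)$ for some constant $c$. By \eqref{Theta}
and \eqref{xI}, the coefficient of $t^2$ gives
\[
2\nu_3^2+4\sigma\nu_3-\nu_4+\tfrac32=0 .
\]
Define $\langle f\rangle=-\frac12\nu\big((y^2-2\sigma y+1)f\big)$. Then
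$\langle1\rangle=1$, and the last equation becomes
\begin{equation}\label{zero}
\big(2\sigma-3\langle y\rangle\big)^2+2\langle y^2\rangle+2-\langle y\rangle^2=0 .
\end{equation}
We will show that $2\langle y^2\rangle+2>\langle y\rangle^2$.

If $G$ is linear, \eqref{sign} shows that $u_*$ is an end. If $G$ is constant, then
$u_*$ is $0$ or $\infty$. In both cases \eqref{sign} shows that the zero of $\lambda$ is
$\xi_0^2$ for a zero $\xi_0$ of $F_1$, and that it lies on the side of $J$ opposite to
$u_*$. The other zeros $\xi_j$ of $F_1$, at most two, lie over ends. The substitution
$x\mapsto1/x$ changes the signs of $y$ and $\sigma$ and preserves \eqref{zero}. So we may
assume that
\[
u_*<\xi_j^2\leq\xi_0^2 .
\]
Let $a_j>0$ be the exponent of $\alpha$ at $\xi_j^2$. The exponents over all zeros of
$F_1$ add up to $-\Gamma$, where $\Gamma\geq3$. Put
\[
\Psi=\frac{y^2-2\sigma y+1}{1-y^2}=\frac{x^2-u_*}{(1-u_*)x},
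\]
and let subscripts denote values at $\xi_0,\xi_j$. Evaluating the residues gives
\[
2\langle f\rangle=\Gamma\Psi_0f_0+\sum_ja_j(\Psi_0f_0-\Psi_jf_j).
\]
In the Laguerre cases $\xi_j=\xi_0$ for one $j$. That term is then a positive multiple of
$\xi_0\,\partial_x(\Psi f)(\xi_0)$, because $\alpha$ decays exponentially, and the
difference quotients below are to be read as derivatives.

The function $\Psi$ is odd, and $|\Psi|$ increases with $|x|>\sqrt{u_*}$. Taking $f=1$
therefore shows that all terms are positive and that $|\Psi_j|\leq\Psi_0\leq2/3$. Thus
$(\langle y\rangle,\langle y^2\rangle)$ is a convex combination of $(y_0,y_0^2)$ and the
points $\big(y_0+\Lambda_j,\ y_0^2+\Lambda_j(y_0+y_j)\big)$, where
\[
\Lambda_j=\frac{\Psi_j(y_0-y_j)}{\Psi_0-\Psi_j}
=\frac{-2(\xi_j-u_*/\xi_j)}{(1+\xi_0)(1+\xi_j)\big(1+u_*/(\xi_0\xi_j)\big)} .
\]
By convexity it suffices to prove the inequality at these points. It is clear at
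$(y_0,y_0^2)$, and at the others it reads
\begin{equation}\label{last}
(y_j-\Lambda_j)^2<y_j^2+y_0^2+2 .
\end{equation}

If $\Psi_j<0$, then $y_j-\Lambda_j$ lies between $y_j$ and $y_0$, and \eqref{last} holds.

If $\Psi_j>0$ and $u_*<1$, then $0<\xi_j\leq\xi_0<1$. Hence
$0\leq-\Lambda_j\leq2\xi_j/(1+\xi_j)=1-y_j$, and \eqref{last} holds.

If $\Psi_j>0$ and $u_*>1$, then $y_j\leq y_0<-1$. The identity
$(1+\Psi)y+(1-\Psi)/y=2\sigma$ gives
\[
0\leq\frac{y_0-y_j}{\Psi_0-\Psi_j}
=\frac{|y_0|-1/|y_0|}{1+\Psi_j-(1-\Psi_j)/(y_0y_j)}\leq\frac{|y_0|}{1+\Psi_j}.
\]
So $0\leq\Lambda_j\leq\Psi_j|y_0|/(1+\Psi_j)$ and
$|y_j|\leq(1+\Psi_0)|y_0|/(1+\Psi_j)$. Since $2\Psi_0\Psi_j\leq8/9$, we get
$2\Lambda_j|y_j|+\Lambda_j^2<y_0^2$, and \eqref{last} holds again.

This contradicts \eqref{zero}. So there are no exceptional points, and the proof of
Theorem~\ref{main} is complete.\qed

\section{Examples and Gap Probabilities}\label{examples}

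For odd $n$, the Laguerre case with $J=(0,\infty)$ and $h=1$ gives
\[
\even\big|\OEn(|x|^\gamma e^{-x^2/2})\big|\eqd\chUE_m\big(x^{2\gamma+2}e^{-x^2}\big)\qquad(\gamma>-1).
\]
For either parity, the Jacobi case with $J=(0,1)$, $\lambda=1$ and $h=1+x$ gives
\[
\even\big|\OEn\big((1-x)^a(1+x)^{a+1}\big)\big|\eqd\chUE_m\big(x^{2\mu}(1-x^2)^{2a+2}\big)\qquad(a>-1).
\]
In Table~\ref{tab2}, $F$ has a multiple zero only in the Laguerre cases. Hence, for
$n\geq4$, the weight $(1-x)^a(1+x)^b$ yields a chiral unitary ensemble exactly when
$|a-b|\in\{0,1\}$.

\begin{proof}[Proof of Corollary~\ref{cor}]
Sufficiency is \eqref{BFpairs}. Conversely, we have $h=1$ and $u_-=0$. The formula for
even order shows that $w$ is analytic and nonzero at $0$. For odd order this forces the
Jacobi or Laguerre case with $b=1/2$. If $u_+=\infty$, these are the Cauchy and Gauss
weights. If $u_+<\infty$, the exponents of $\lambda_+$ and $\lambda$ in $w$ add up to an
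integer for even order, and to half an odd integer for odd order. So $\lambda$ must be
constant, which gives the symmetric Jacobi weight.
\end{proof}

Finally, exactly $l$ even singular values lie in $(0,s)$ if and only if $2l+\mu-1$ or
$2l+\mu$ eigenvalues lie in $(-s,s)$. This observation, used in \cite[Thm.~4]{BF}, does
not require evenness. Write $E(l;I;\cdot)$ for the probability of exactly $l$ points in
an interval $I$. Then every weight of Theorem~\ref{main} satisfies
\begin{multline*}
E\big(2l+\mu-1;(-s,s);\OEn(w)\big)+E\big(2l+\mu;(-s,s);\OEn(w)\big)\\
=E\big(l;(0,s);\chUE_m(\phi(x^2)w(x)w(-x))\big).
\end{multline*}

\end{document}
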